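# Weighing the Python Behind the Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exciting the outgoing Hawking modes of an isolated black hole can create a nonminimal quantum extremal surface. Engelhardt, Penington and Shahbazi-Moghaddam showed this for spherically symmetric, disentangled modes of a free field. We treat general states and matter, with no symmetry, on any stable stationary horizon, including Kerr-Newman-AdS$_4$. At leading order in $G_N$ the answer is governed by one number: the relative entropy $\Sigma$ of the interior modes and a purifying reference with respect to the Hartle-Hawking state. A Python's lunch forms near the horizon of an old black hole if and only if $\Sigma>0$. We locate its appetizer, show that a bulge exists, and show that the size of the lunch is $\Sigma$. In a black-box model of the dynamics, we prove upper and lower bounds on the cost of reconstruction whose common leading exponent is $\Sigma/2$.

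## 1 Introduction

Quantum extremal surfaces (QESs) determine which parts of a bulk spacetime can be reconstructed from the boundary. They are also conjectured to determine how hard the reconstruction is. A QES is a stationary point of the generalized entropy [1]
$$
S_{\rm gen}=\frac{A}{4G_N}+S, \tag{1.1}
$$
where $S$ is the entropy of the fields outside the surface. The region behind a nonminimal QES is called a Python's lunch, and operators there are expected to be exponentially complex [2].

Engelhardt, Penington and Shahbazi-Moghaddam (EPS) proposed that all exponential complexity in the holographic dictionary arises this way [3]. Their main test was a non-evaporating black hole formed by collapse. It has no nontrivial QES, yet its interior outgoing modes appear hard to reconstruct. EPS observed that a QES should be sought in a mixed state of the code subspace. They disentangled $h$ pairs of $s$-wave modes of a free field in Schwarzschild-AdS and inferred a QES from the quantum focusing conjecture and a maximin argument. They estimated the size of the lunch as $2hS_{\rm th}$, where $S_{\rm th}$ is the thermal entropy of one mode.

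EPS left two questions open. The first is which states produce a lunch; they suggested that any loss of mutual information between Hawking partners is enough. The second is whether the QES survives without spherical symmetry. They wrote an elliptic equation for its position but did not determine the sign of the solution. A solution of the wrong sign does not lie in the spacetime.

Here we answer both questions. Let $|\Psi\rangle$ purify the bulk state $\rho$ with a reference $R$, let $|\Omega\rangle$ be the Hartle-Hawking (HH) state, and define
$$
\Sigma=S_{\rm rel}\big(\Psi_{{\rm in},R}\,\big\|\,\Omega_{\rm in}\otimes\Psi_R\big)=S_{\rm rel}(\rho_{\rm in}\|\Omega_{\rm in})+I({\rm in}:R), \tag{1.2}
$$
where "in" denotes the interior outgoing modes. We find the following.

1. An old black hole has a near-horizon QES if and only if $\Sigma>0$. For the maximally mixed state of a code subspace, this holds exactly when some code state differs from HH in some interior outgoing observable.
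2. The size of the lunch is $\Sigma$.
3. In a black-box model, reconstructing an operator in the lunch takes $e^{\Sigma/2+O(\sqrt h)}$ uses of the black hole dynamics for $h$ independent pairs of modes. No algorithm does better.

The first two statements hold at leading order in semiclassical gravity, under assumptions stated in Secs. 2 and 3. They use neither quantum focusing nor maximin. The third is a theorem about query complexity. Its closest precedents are due to Waddell and Xu [4], who proved that a Haar random unitary with $m$ postselected qubits takes $\Theta(2^{m/2})$ queries to decode, and to Cochran and Mantri [5], who treated radiation decoding with a Haar random oracle. Those exponents count qubits. We allow thermal entanglement and arbitrary code states, for which the exponent is no longer such a count, and find that it still agrees with gravity.

### Why a Relative Entropy Appears

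Wall showed that the generalized entropy of a horizon cut is a constant minus a relative entropy [6]. We apply his identity to an ingoing null hypersurface that crosses the outgoing modes. Since $\Psi$ is pure, the entropy outside a cut equals that of the interior together with $R$, and this is how (1.2) arises.

Monotonicity of relative entropy then fixes the sign of the source in the QES equation. The quantum null energy condition (QNEC) [7] prevents the source from vanishing on the horizon. The maximum principle for the stability operator [8] spreads its effect over the whole horizon, however localized the excitation is.

These tools have been used in related settings. The stability operator was inverted to construct extremal surfaces in coarse-grained spacetimes in [9, 10]. Perturbative displacements of an existing extremal surface were studied in [11, 12, 13]. In our problem there is no such surface to start from, and we need to find the bulge as well.

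In Sec. 2 we review the Python's lunch and the geometry of stationary horizons. In Sec. 3 we derive the generalized entropy of near-horizon surfaces and classify its stationary points. In Sec. 4 we prove the complexity bounds. In Sec. 5 we discuss examples and limitations. We set $\ell_{\rm AdS}=1$.

## 2 Lunches and Horizons

### 2.1 Review: the complexity of a lunch

A one-sided lunch lies behind an outer QES $\gamma_{\rm aptz}$, the appetizer, and contains a QES $\gamma_{\rm bulge}$ of larger generalized entropy. The minimal QES is the empty surface. The conjecture of [2] is that reconstruction in the lunch has complexity
$$
C\sim \exp\Big[\tfrac12\big(S_{\rm gen}(\gamma_{\rm bulge})-S_{\rm gen}(\gamma_{\rm aptz})\big)\Big], \tag{2.1}
$$
up to a subexponential factor. The difference of entropies is the size of the lunch. It is evaluated in the maximally mixed state of the code subspace, or in a state representing a prior on it [3].

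Bulges can break the symmetries of the spacetime [14], so a symmetric ansatz is not reliable even for a symmetric state. We will consider surfaces of every shape.

### 2.2 The stability operator

Consider a nonextremal stationary black hole in Einstein gravity, with surface gravity $\kappa$. Let its horizon cross-section $\mathcal B$ be compact and connected, with area $A_0$. In Gaussian null coordinates,
$$
ds^2=-2\,dU dV+V^2\alpha\, dU^2+2V\beta_i\,dU dy^i+h_{ij}\,dy^idy^j , \tag{2.2}
$$
where $\alpha,\beta_i,h_{ij}$ depend only on $UV$ and $y$. The future horizon is $U=0$, $V>0$, and the interior is $U>0$. An unadorned $\int$ denotes integration over $\mathcal B$ with its area element.

Expanding the induced metric of a surface $(U(y),V(y))$ to first order in $V$ gives
$$
A=A_0+\int\big(-\nabla U\cdot\nabla V+V\beta\cdot\nabla U-c\,UV\big)=A_0-\int U\,LV. \tag{2.3}
$$
Here $c=-\frac12h^{ij}\partial_{(UV)}h_{ij}$, all coefficients are evaluated at $UV=0$, and
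$$
Lf=-\nabla^2f+\nabla\cdot(\beta f)+cf \tag{2.4}
$$
is the stability operator. It is not self-adjoint when the black hole rotates.

The ingoing expansion of the horizon cut $V=f(y)$ is $-Lf$. We assume that the horizon is *stable*, meaning that $Lf>0$ for some $f>0$. Appendix A verifies this for every nonextremal Kerr-Newman-AdS$_4$ black hole.

The operator $w\mapsto f^{-1}L(fw)$ then has positive zeroth-order coefficient $Lf/f$. By the maximum principle, $L$ is invertible and $L^{-1}$ preserves positivity [8]. By the strong maximum principle and compactness, its Green function is bounded below by some $g_0>0$. Let $g_1$ be an upper bound for both $L^{-1}1$ and $(L^\dagger)^{-1}1$. Every source $s\ge0$ satisfies
$$
g_0\int s\;\le\; L^{-1}s\;\le\; g_1\|s\|_\infty,\qquad \int L^{-1}s\le g_1\int s , \tag{2.5}
$$
and the same holds for $L^\dagger$.

## 3 A Python for Every Interior Excitation

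We choose the origin of time so that the outgoing modes of interest lie at $U=O(1)$. Entropy gradients compete with the area about a scrambling time earlier, in the *scaling region*
$$
V=4G_N\,v,\qquad G_N\to0\ \text{ with } U \text{ and } v>0 \text{ fixed}. \tag{3.1}
$$
All statements in this section concern this region and hold at leading order in $G_N$.

### 3.1 The collapse

We allow an arbitrary, asymmetric collapse, and treat its remaining infalling flux classically. Write the area of a cut of the event horizon as
$$
A=A_0-4G_N\int\xi\big(v(y),y\big),\qquad \mu\equiv-\partial_v\xi . \tag{3.2}
$$
The deficit $\xi$ vanishes as $v\to\infty$. By the Raychaudhuri equation and the null energy condition it is convex in $v$, so $\mu$ is nonnegative and nonincreasing. We assume that $\mu$ is continuous and that
$$
v\mu\ge p\,\xi\ \text{ for some } p>0,\qquad \min_y\xi(v,y)\to\infty\ \text{ as } v\to0 . \tag{3.3}
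$$
The first condition says that the horizon relaxes at least exponentially in Killing time, as in quasinormal ringdown. The second says that every generator was far from equilibrium early on.

Define $v_c$ by $\max_y\xi(v_c,y)=1$. Moving the collapse earlier by a time $t$ multiplies $v_c$ by $e^{-\kappa t}$, so an old black hole has $v_c\to0$. From (3.3), $\xi\le(v_c/v)^p$ for $v\ge v_c$. Convexity gives $v\mu(v)\le2\xi(v/2)$. Therefore, with
$$
\delta=v_c^{\,p/(2p+2)},
$$
we have
$$
\xi,\ \mu,\ v\mu=O(v_c^{p/2})\qquad\text{uniformly for } v\ge g_0\delta . \tag{3.4}
$$

### 3.2 The code subspace

We describe the late-time quantum state using the stationary extension (2.2). Let $\mathcal N[U]$ be the algebra of observables on the part $U'>U(y)$ of the hypersurface $V=0$. The interior outgoing modes generate $\mathcal N[0]$, whose commutant is the exterior algebra.

We assume that the HH state exists and has the standard properties of a horizon vacuum [6, 15]. Its entropy $S_\Omega$ is the same for all cuts, and its modular Hamiltonian is
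$$
K[U]=2\pi\int\int_{U(y)}^\infty dU'\,\big(U'-U(y)\big)\,T_{UU}. \tag{3.5}
$$
Also, only multiples of the identity belong to $\mathcal N[a]$ for every constant $a$. We assume nothing else about the matter theory. Gravitons are included in the stress tensor, as in [6].

Let $\rho$ be a $G_N$-independent state, with purification
$$
|\Psi\rangle=\sum_k\sqrt{w_k}\,|\psi_k\rangle|k\rangle_R,\qquad w_k>0 .
$$
By the Reeh-Schlieder theorem, the $|\psi_k\rangle$ can be approximated by exterior operators acting on $|\Omega\rangle$. We embed them in the collapse spacetime by acting with the same operators on the equilibrated black hole, as in [16]. We accordingly dress the excitations so that the geometry behind them, at large $U$, is unchanged. For the state considered by EPS, this is their dressing.

Define
$$
\Sigma[U]=S_{\rm rel}\big(\Psi\,\|\,\Omega\otimes\Psi_R\big)_{\mathcal N[U]\otimes B(\mathcal H_R)},\qquad j[U](y)=-\frac{1}{\sqrt h}\frac{\delta\Sigma[U]}{\delta U(y)}, \tag{3.6}
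$$
so that $\Sigma=\Sigma[0]$. We take the state to be regular in the following sense. Its entropy, null energy and relative entropies are finite. The entropy gradient along $V$ is finite at $V=0$, as in [3]. The function $j[U]$ is continuous, uniformly bounded, and depends continuously on $U$ in the supremum norm.

We need three properties of $\Sigma[U]$.

**Monotonicity:** $\Sigma[U]$ is nonnegative and decreases as the algebra shrinks. Hence $j\ge0$.

**Convexity:** For $u(y)\ge0$, the algebras $\mathcal N[U+su]$ form a half-sided modular inclusion. They still do after $R$ is adjoined, because the modular flow of $\Omega\otimes\Psi_R$ factorizes. The QNEC states that for any such inclusion the relative entropy is convex in $s$. This was proved for finite null energy in [7] and in general in [17]. Hence
$$
\Sigma[U]-\Sigma[U+u]\;\le\;\int u\,j[U]\;\le\;\Sigma[U-u]-\Sigma[U]. \tag{3.7}
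$$

**Decay:** $\Sigma[a]\to0$ as the constant $a\to\infty$. We prove this in Appendix B.

A relative entropy vanishes only for equal states. So $\Sigma=0$ exactly when
$$
\langle\psi_k|n|\psi_l\rangle=\delta_{kl}\langle\Omega|n|\Omega\rangle\qquad\text{for all } n\in\mathcal N[0]. \tag{3.8}
$$
This says that every state in the support of $\rho$ agrees with HH on the interior modes. Equivalently, the maps $n|\Omega\rangle\mapsto n|\psi_k\rangle$ are exterior isometries with orthogonal ranges.

### 3.3 The quantum expansions

A null geodesic normal to a surface $(U(y),v(y))$ moves only $O(G_N)$ in $y$ while crossing the scaling region. We can therefore label outgoing null hypersurfaces by functions $U(y)$ and ingoing ones by functions $v(y)$.

We assign the labels at large $U$ and $v$, where both fluxes have died off and (2.3) holds, and carry them back along the generators. This absorbs the shock wave shifts [18] into the coordinates. The shifts are translations along the generators, so the labels remain affine parameters. In these coordinates, conservation makes $T_{VV}$ independent of $U$, and $T_{UU}$ independent of $v$, at leading order.

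The two Raychaudhuri equations become
$$
\partial_V^2\log\sqrt h=-8\pi G_N T_{VV},\qquad \partial_U^2\log\sqrt h=-8\pi G_N\langle T_{UU}\rangle . \tag{3.9}
$$
The omitted quadratic terms change the area by $o(G_N)$. Indeed, apart from the gravitational waves already counted in $T$, the outgoing expansion and shear are $O(1)$ over an affine length $O(G_N)$. The ingoing ones are $O(G_N)$ over a length $O(1)$.

We integrate the first equation backwards at large $U$, where the geometry is that of the unexcited collapse. This adds the deficit (3.2) to (2.3). We then integrate the second equation backwards in $U$ and use (3.5). The result is
$$
\frac{A}{4G_N}=\frac{A_0}{4G_N}-\int U Lv-\int\xi(v)-\langle K[U]\rangle . \tag{3.10}
$$

Since $V=O(G_N)$ and $\partial_VS$ is finite, the bulk entropy can be evaluated at $V=0$. By purity it equals the entropy of $\mathcal N[U]$ together with $R$. Expanding the relative entropy (3.6) gives
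$$
S=\langle K[U]\rangle+S_\Omega+S(\rho)-\Sigma[U]. \tag{3.11}
$$
The modular energy cancels in the sum, leaving
$$
\boxed{\;S_{\rm gen}[U,v]=S_0-\Sigma[U]-\int\xi(v)-\int U Lv\;} \tag{3.12}
$$
with $S_0=A_0/4G_N+S_\Omega+S(\rho)$. The two quantum expansions vanish when
$$
Lv=j[U],\qquad L^\dagger U=\mu(v). \tag{3.13}
$$

The rest of this section is an exact analysis of (3.13). Write
$$
J=\int j[U],\qquad m=\int\mu(v).
$$
Both sources are nonnegative, so by (2.5) every solution obeys
$$
v\ge g_0J,\qquad U\ge g_0m\ge0 \tag{3.14}
$$
everywhere on $\mathcal B$. We call a solution *outer* if $J\ge\delta$ and *inner* if $J<\delta$.

### 3.4 The appetizer

**Result 1.** *If $\Sigma=0$, then (3.13) has no solution. If $\Sigma>0$, it has an outer solution for all sufficiently small $v_c$. As $v_c\to0$, every outer solution converges uniformly to*
$$
\gamma_{\rm aptz}:\qquad U=0,\qquad V=4G_N\,L^{-1}j[0]\;\ge\;4G_N\,g_0\,\sup_{a>0}\frac{\Sigma-\Sigma[a]}{a}\;>\;0, \tag{3.15}
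$$
*and its generalized entropy converges to $S_0-\Sigma$.*

Suppose first that $\Sigma=0$. By monotonicity $\Sigma[U]=0$ for all $U\ge0$, so $j[U]=0$ there. Any solution has $U\ge0$ and would therefore have $v=0$. This is not in the spacetime.

Now let $\Sigma>0$. Taking $U=0$ and $u=a$ in (3.7) gives
$$
J_0\equiv\int j[0]\ \ge\ \frac{\Sigma-\Sigma[a]}{a}.
$$
By decay, the right side is positive for large $a$. Together with (2.5), this proves the inequalities in (3.15).

For existence, choose $\epsilon>0$ so that $\int j[U]\ge J_0/2$ on the set of continuous functions
$$
X_1=\{0\le U\le\epsilon\}.
$$
Solutions of (3.13) are fixed points of
$$
\mathcal F(U)=(L^\dagger)^{-1}\mu\big(L^{-1}j[U]\big). \tag{3.16}
$$
Once $\delta\le J_0/2$, we have $L^{-1}j[U]\ge g_0\delta$ on $X_1$. Then (3.4) and (2.5) give $\|\mathcal F(U)\|_\infty=O(v_c^{p/2})$, which is less than $\epsilon$ for small $v_c$. The map is continuous, and its image is relatively compact because $(L^\dagger)^{-1}$ is bounded from $C^0$ to $C^1$. Schauder's theorem gives a fixed point in $X_1$, and it is outer.

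Conversely, any outer solution has $v\ge g_0\delta$ by (3.14), and hence $\|U\|_\infty=O(v_c^{p/2})$. Continuity of $j$ gives $v\to L^{-1}j[0]$. The last two terms of (3.12) tend to zero and $\Sigma[U]\to\Sigma$. This completes the proof.

If the collapsing matter is in a pure state, the empty surface has generalized entropy $S(\rho)=O(1)$. The surface (3.15) is then nonminimal, as an appetizer must be.

For Schwarzschild-AdS$_{d+1}$ with horizon radius $r_s$, we have $L=-\nabla^2+(d-1)\kappa/r_s$. For BTZ, a source concentrated at $\phi=0$ gives $V\propto\cosh[r_s(\pi-|\phi|)]$. This is the drop-shaped surface that EPS anticipated.

### 3.5 The bulge and the size of the lunch

**Result 2.** *If $\Sigma>0$, then (3.13) has an inner solution for all sufficiently small $v_c$. Every inner solution lies spacelike inside the appetizer. Whichever of them is taken as $\gamma_{\rm bulge}$,*
$$
S_{\rm gen}(\gamma_{\rm bulge})-S_{\rm gen}(\gamma_{\rm aptz})\to\Sigma\qquad\text{as } v_c\to0 . \tag{3.17}
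$$

**The size:** We show that each term subtracted from $S_0$ in (3.12) tends to zero, uniformly over inner solutions. For the first term, (3.7) and $U\ge0$ give
$$
0\le\Sigma[U]\le\Sigma[U+a]+aJ\le\Sigma[a]+a\delta .
$$
This tends to zero if we take $a=\delta^{-1/2}$.

On a solution, the last term has two expressions,
$$
I\equiv\int ULv=\int v\,\mu(v)=\int U\,j[U]\ \ge0 .
$$
If $m\le\delta^{-1/2}$, we use the first. Splitting $\mathcal B$ according to whether $v<g_0\delta$ and applying (3.4),
$$
I\le g_0\delta\,m+O(v_c^{p/2})\le g_0\delta^{1/2}+O(v_c^{p/2}).
$$
If $m>\delta^{-1/2}$, we use the second. Taking $u=U/2$ in (3.7) and applying (3.14),
$$
I\le2\,\Sigma[U/2]\le2\,\Sigma\big[\tfrac12g_0\delta^{-1/2}\big].
$$
Both bounds tend to zero. Finally, (3.3) gives $0\le\int\xi\le I/p$.

Thus $S_{\rm gen}\to S_0$ on every inner solution. Subtracting the appetizer entropy gives (3.17).

**The position:** On an inner solution $j$ is bounded and its integral tends to zero. It therefore tends to zero in every $L^q$ with $q<\infty$, and elliptic regularity gives $v\to0$ uniformly. For small $v_c$, the inner solution thus has smaller $v$ than any outer solution at every $y$.

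Its source $\mu(v)$ is then at least as large everywhere. The two sources are not identical, since the solutions differ. By (2.5) the inner solution has strictly larger $U$ at every $y$, so it lies spacelike inside the outer one.

**Existence:** We use the following three fixed point lemma [19]. Let a continuous map with relatively compact image send a closed convex subset $X$ of a Banach space into itself. Suppose it sends each of two disjoint, nonempty, closed convex subsets $X_1,X_2$ into its own interior relative to $X$. Then it has a fixed point outside $X_1\cup X_2$. The reason is that the fixed point index is $1$ on each of the three sets, which leaves $-1$ for the remainder.

Fix a small $v_c$. Let $X$ be the nonnegative continuous functions, keep $X_1$ as above, and set $X_2=\{U\ge a\}$ for a large constant $a>\epsilon$. To keep $\mu$ bounded, replace (3.16) by
$$
\widetilde{\mathcal F}(U)=(L^\dagger)^{-1}\mu\Big(\max\big\{L^{-1}j[U],\,g_0/a\big\}\Big).
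$$
This map is continuous with relatively compact image. As before, it sends $X_1$ into its interior. We claim that for large $a$,
$$
\int j[U]\le 1/a\quad\Longrightarrow\quad\widetilde{\mathcal F}(U)>a\ \text{ everywhere}. \tag{3.18}
$$

Under the hypothesis, (2.5) gives $\int L^{-1}j\le g_1/a$. So on at least half the area of $\mathcal B$, we have $L^{-1}j\le v_1\equiv2g_1/(aA_0)$. Also $g_0/a\le v_1$, because $g_0A_0\le g_1$. Using (2.5) and (3.3),
$$
\widetilde{\mathcal F}(U)\ \ge\ \frac{g_0A_0}{2}\min_y\mu(v_1,y)\ \ge\ a\,\frac{p\,g_0A_0^2}{4g_1}\,\min_y\xi(v_1,y).
$$
The last factor diverges as $a\to\infty$, which proves (3.18).

For $U\in X_2$, taking $u=a/2$ in (3.7) gives $\int j[U]\le2\Sigma[a/2]/a$. This is at most $1/a$ for large $a$. By (3.18), $X_2$ is mapped into its interior.

The lemma now gives a fixed point outside $X_1\cup X_2$. Since it is not in $X_2$, (3.18) implies $J>1/a$. Hence $L^{-1}j>g_0/a$, the cutoff is inactive, and the fixed point solves (3.13). It is inner, because all outer solutions lie in $X_1$. This completes the proof.

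## 4 The Exponent in a Toy Model

Equations (2.1) and (3.17) predict a complexity $e^{\Sigma/2}$. We now derive this in a version of the circuit model of [3], extended to thermal entanglement and arbitrary states.

Take finite-dimensional interior and exterior modes, with HH state
$$
|\Omega\rangle=\sum_i\sqrt{\tau_i}\,|i\rangle_{\rm out}|i\rangle_{\rm in},\qquad \tau_i>0 ,
$$
and write $\tau=\Omega_{\rm in}$. Since $\Psi$ is pure on in, out and $R$, (1.2) becomes
$$
\Sigma=-{\rm tr}\,\rho_{\rm in}\log\tau+S(\rho)-S(\rho_{\rm out}). \tag{4.1}
$$
The three terms are expectation values of $-\log\tau$, $-\log\Psi_R$ and $\log\rho_{\rm out}$. Let $\Delta$ be the sum of the standard deviations of these operators in $\Psi$.

The interior is encoded in a larger black hole Hilbert space by a Haar random isometry $W:\mathcal H_{\rm in}\to\mathcal H_B$. The unexcited black hole is $|\phi_W\rangle=W|\Omega\rangle$. Time evolution is a unitary $E$ on $\mathbb C|0\rangle\oplus(\mathcal H_{\rm out}\otimes\mathcal H_B)$. It takes the pre-collapse state $|0\rangle$ to $|\phi_W\rangle$ and is otherwise Haar random.

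A circuit may use any ancillas and any gates independent of $E$. It makes $Q$ queries to $E$ or $E^\dagger$, which may be controlled. Let $\mathcal A$ be the operator it induces on $\mathcal H_{\rm out}\otimes\mathcal H_B$ between fixed ancilla states. We say that it reconstructs a bulk operator $b$ with error $\varepsilon$ if
$$
\mathbb E\,\big\|(\mathcal AW-Wb)|\Psi\rangle\big\|\le\varepsilon .
$$
Exterior operators need no queries. We measure how far $b$ is from being one by
$$
\eta(b)=\min_{b_0}\big\|(b-b_0)|\Psi\rangle\big\|,
$$
where $b_0$ acts on $\mathcal H_{\rm out}$ and $\|b_0\|\le1$.

**Result 3.** *Let $\lambda>0$. Any reconstruction of $b$ with error $\varepsilon$ has*
$$
Q\ \ge\ \frac{\eta(b)-\varepsilon-2\sqrt3/\lambda}{\sqrt2}\;e^{(\Sigma-\lambda\Delta)/2}. \tag{4.2}
$$
*Any unitary $b$ commuting with $\rho$ can be reconstructed with error $6\sqrt3/\lambda$ using*
$$
Q\ \le\ \pi\,e^{(\Sigma+\lambda\Delta)/2}+4 . \tag{4.3}
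$$

When $\rho$ is maximally mixed on a code subspace, (4.3) applies to every logical unitary.

Both proofs use typical subspaces. Let $\Pi_{\rm in},\Pi_R,\Pi_{\rm out}$ project each of the three operators above to within $\lambda$ standard deviations of its mean. Set $|\Psi'\rangle=\Pi_{\rm in}\Pi_R\Pi_{\rm out}|\Psi\rangle$. The projectors commute, so Chebyshev's inequality gives
$$
\|\Psi-\Psi'\|^2=1-\|\Psi'\|^2\le3/\lambda^2 . \tag{4.4}
$$

**Lower bound:** We symmetrize the circuit and then differentiate it with respect to $W$. Differentiation with respect to an oracle was used for other query bounds in [20].

Let $O_W=1-2|\chi\rangle\langle\chi|$, with $|\chi\rangle=(|0\rangle-|\phi_W\rangle)/\sqrt2$. This reflection exchanges $|0\rangle$ and $|\phi_W\rangle$. Hence $E=O_WE'$, where $E'$ fixes $|0\rangle$ and is independent of $W$. We may treat $E'$ as a free gate and count queries to $O_W$.

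Average over $E'$ and over unitaries $g$ on $\mathcal H_B$:
$$
\bar{\mathcal A}(W)=\mathbb E_{E'}\int dg\;g^\dagger\mathcal A(gW)\,g .
$$
Since $O_{gW}=gO_Wg^\dagger$, this is an average of $Q$-query circuits. It obeys $\bar{\mathcal A}(gW)=g\bar{\mathcal A}(W)g^\dagger$. In particular it commutes with all unitaries on the complement of the range of $W$. By Schur's lemma,
$$
\bar{\mathcal A}(W)=b_0+W(\bar b-b_0)W^\dagger . \tag{4.5}
$$
Here $b_0$ acts on $\mathcal H_{\rm out}$ and $\bar b=\mathbb E\,W^\dagger\mathcal AW$. Both are contractions independent of $W$. The reconstruction condition implies $\|(\bar b-b)\Psi\|\le\varepsilon$.

Fix a unit vector $|x\rangle\in\mathcal H_B$ orthogonal to the range of $W$. Deform $W$ through isometries as $W+z|x\rangle\langle i|+O(|z|^2)$, and let $\partial_i$ denote $\partial/\partial\bar z$ at $z=0$. Then $\partial_iW=0$ and $\partial_iW^\dagger=|i\rangle\langle x|$, so
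$$
\bar b-b_0=\sum_iW^\dagger(\partial_i\bar{\mathcal A})\,|x\rangle\langle i|_{\rm in},\qquad \partial_iO_W=\sqrt{2\tau_i}\;|\chi\rangle\langle i|_{{\rm out}'}\langle x|_{B'} . \tag{4.6}
$$
The primes label the registers on which a query acts.

By the product rule, each circuit contributes $Q$ terms $Y(\partial_iO_W)X$. Here $X$ and $Y$ are the contractions applied before and after the differentiated query. Inserting such a term in (4.6), the sum over $i$ assembles the bra $\langle\Omega|_{{\rm out}',{\rm in}}$. Therefore
$$
\|(\bar b-b_0)\Psi'\|\le\sqrt2\,Q\,\sup_{\tilde X}\big\|\langle\Omega|_{{\rm out}',{\rm in}}\,\tilde X|\Psi'\rangle\big\| . \tag{4.7}
$$
The operator $\tilde X=\langle x|_{B'}X|x\rangle_B$ is a contraction from out to out$'$ and a workspace. It acts on neither the interior nor $R$.

Write $|\Psi'\rangle=\sum_{k=1}^r|k\rangle_{\rm out}|\varphi_k\rangle_{{\rm in},R}$, with $r={\rm rank}\,\Pi_{\rm out}$. For any unit vector $\zeta$ of the workspace and $R$, the Cauchy-Schwarz inequality gives
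$$
\begin{aligned}
\big|\langle\Omega|\langle\zeta|\tilde X|\Psi'\rangle\big|^2
&\le\Big(\sum_k\langle\varphi_k|\tau\otimes\zeta_R|\varphi_k\rangle^{1/2}\Big)^2
\le r\,\langle\Psi'|\tau\otimes\zeta_R|\Psi'\rangle\\
&\le r\,\|\Pi_{\rm in}\tau\|\,\|\Pi_R\Psi_R\|\ \le\ e^{-\Sigma+\lambda\Delta}.
\end{aligned}\tag{4.8}
$$
The last step uses the three typical windows and (4.1). Combining (4.4), (4.7) and (4.8),
$$
\eta(b)\le\|(b-b_0)\Psi\|\le\varepsilon+\frac{2\sqrt3}{\lambda}+\sqrt2\,Q\,e^{-(\Sigma-\lambda\Delta)/2},
$$
which is (4.2).

**Upper bound:** We teleport the interior into a freshly prepared black hole and amplify the success amplitude, following [21, 2]. Related algorithms for general Uhlmann transformations appear in [22].

Let $\Pi_\rho$ be the spectral projector of $\rho$ with the same window as $\Pi_R$. Set $Z=\Pi_{\rm in}\Pi_{\rm out}\Pi_\rho$, so that $Z|\Psi\rangle=|\Psi'\rangle$. Define
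$$
M=\sum_i\tau_i^{-1/2}\,\langle i|_{{\rm out}'}\langle i|_{\rm in}\,Z .
$$
This operator is independent of $W$. For every bulk state $\psi$ it satisfies $M|\psi\rangle|\phi_W\rangle_{{\rm out}',B}=WZ|\psi\rangle$. Its norm is bounded by
$$
MM^\dagger={\rm tr}_{\rm in}\big(\tau^{-1/2}ZZ^\dagger\tau^{-1/2}\big)\le\|\Pi_{\rm in}\tau^{-1}\|\,\|\Pi_\rho\rho^{-1}\|\,\|\Pi_{\rm out}\rho_{\rm out}\|\le e^{\Sigma+\lambda\Delta},
$$
where we used $\Pi_\rho\le\|\Pi_\rho\rho^{-1}\|\,\rho$.

Let $k$ be the least odd integer with $k\ge\frac\pi2e^{(\Sigma+\lambda\Delta)/2}$, and set $\nu=\sin(\pi/2k)$. Then $\nu M$ is a contraction and can be dilated to a unitary. One query followed by this unitary implements $\nu WZ$ between known input and output subspaces.

Amplitude amplification with $k$ queries gives a unitary $\mathcal C$ in which each singular value $\nu s$ of this block is replaced by [23]
$$
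f(s)=\sin\big(k\arcsin(\nu s)\big).
$$
Since $\sin k\theta/\sin\theta$ decreases on $(0,\pi/2k]$, we have $s\le f(s)\le1$ on $[0,1]$.

The difference between $\mathcal C|\Psi\rangle$ and $W|\Psi\rangle$ has three parts. They come from replacing $s$ by $f(s)$, from the amplitude outside the output subspace, and from $\Psi'-\Psi$. Both $(f-s)^2$ and $1-f^2$ are at most $1-s^2$. By (4.4), each part therefore has norm at most $\sqrt3/\lambda$.

The same estimate applies to $b|\Psi\rangle$, which also purifies $\rho$. Hence $\mathcal Cb\,\mathcal C^\dagger$ reconstructs $b$ with error $6\sqrt3/\lambda$ using $2k$ queries. This proves (4.3).

**Comparison with gravity:** Take $h$ independent pairs, each in the same state. Then $\Sigma\propto h$ and $\Delta=O(\sqrt h)$. For a logical unitary acting on one pair, $\eta(b)$ is independent of $h$, as one sees by projecting the other pairs onto their purifications. If $\eta(b)>0$, then at any fixed error $0<\varepsilon<\eta(b)$ the optimal number of queries obeys
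$$
\log Q=\tfrac12\Sigma+O(\sqrt h)=\tfrac12\big[S_{\rm gen}(\gamma_{\rm bulge})-S_{\rm gen}(\gamma_{\rm aptz})\big]+O(\sqrt h). \tag{4.9}
$$
When $\Delta=0$ we can send $\lambda\to\infty$, and $Q=\Theta(e^{\Sigma/2})$. For the full code space of $h$ Bell pairs this is $\Theta(2^h)$, the scaling found by EPS for their Grover circuit.

## 5 Discussion

One relative entropy decides whether a lunch forms, sets its size, and gives the cost of reconstruction in the black-box model. We end with examples and with the limits of the argument.

**Examples:** Suppose, as in [3], that the code modes factor out of the HH state, so that (4.1) applies. For one fermionic pair with Rindler frequency $\omega$ we find:

| State of the pair | Size of the lunch |
|---|---|
| Exterior unitary acting on HH | $0$ (no lunch) |
| Product of thermal states | $2S_{\rm th}(\omega)$ |
| Maximally mixed state | $\log(4\cosh\pi\omega)$ |
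| HH dephased in the number basis | $S_{\rm th}(\omega)$ |
| Both modes empty | $\log(1+e^{-2\pi\omega})$ |

The second row reproduces the estimate of EPS. The third shows that the size can exceed the logarithm of the dimension of the code subspace by any amount. The last shows that a pure state can have a lunch.

**Mutual information:** In the same setting, $\Sigma=0$ implies $\Psi_{{\rm in},R}=\tau\otimes\Psi_R$. Purity then gives
$$
I({\rm in}:{\rm out})=2S(\rho_{\rm in})-I({\rm in}:R)=2S(\tau),
$$
which is the HH value. Any state with less mutual information therefore has a lunch, as EPS suggested. The converse is false. An interior unitary that does not commute with $\tau$ preserves the mutual information and has $\Sigma>0$.

**Limits of the gravity calculation:** We took $G_N\to0$ before $v_c\to0$ and sourced the metric by expectation values. For a small number of modes, the backreaction has fluctuations comparable to its mean, which we have not studied. Our classification covers the scaling region and does not exclude further QESs deep in the collapsing matter. We also have not carried out the maximinimax procedure of [2, 24]. Result 2 shows that the size does not depend on which inner solution that procedure selects.

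**Limits of the complexity bound:** Result 3 counts queries and treats all other gates as free. It does not give a circuit lower bound for a known Hamiltonian. Structured dynamics can be much easier to decode, for instance when it has little magic [25]. Whether a holographic CFT admits any such shortcut remains open.

## A Stability of Kerr-Newman-AdS$_4$

Use Boyer-Lindquist coordinates with mass parameter $M$, charge $q$ and rotation parameter $|a|<1$. Define
$$
F(r)=(r^2+a^2)(1+r^2)-2Mr+q^2,\qquad H(\theta)=1-a^2\cos^2\theta .
$$
Then $g^{rr}=F/(r^2+a^2\cos^2\theta)$, and surfaces of constant $t$ and $r$ have
$$
\det h=\frac{\sin^2\theta}{(1-a^2)^2}\Big[(r^2+a^2)^2-\frac{a^2F\sin^2\theta}{H}\Big]. \tag{A.1}
$$
At a nonextremal outer horizon, $F(r_+)=0$ and
$$
0<F'(r_+)=3r_+^3+(1+a^2)r_+-\frac{a^2+q^2}{r_+}.
$$
Since $\sin^2\theta\le H$ and $a^2<1$, the radial derivative of the bracket in (A.1) at $r_+$ is at least
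$$
4r_+(r_+^2+a^2)-a^2F'(r_+)\ \ge\ r_+^3+2a^2r_+\ >\ 0 .
$$

By stationarity and axisymmetry, these surfaces have zero expansion along their timelike normal. Their ingoing null expansion is thus a positive multiple of $-\sqrt{g^{rr}}\,\partial_r\log\det h$. At $r=r_++\epsilon^2$ it is strictly negative at first order in $\epsilon$.

This surface is an outward spacelike displacement of the bifurcation surface, so $V=\epsilon f(\theta)+O(\epsilon^2)$ with $f>0$. By (2.3) its ingoing expansion is $-\epsilon Lf+O(\epsilon^2)$. Hence $Lf>0$.

The existence of the HH state is a separate assumption, which requires the absence of superradiant instabilities [26].

## B Decay of the Relative Entropy

Let $\psi_a$ and $\varphi_a$ be the restrictions of $\Psi$ and $\Omega\otimes\Psi_R$ to $\mathcal N[a]\otimes B(\mathcal H_R)$. We first show that $\|\psi_a-\varphi_a\|\to0$. Otherwise there would be contractions $x_a$ in these algebras, with $a\to\infty$, on which the two states differ by at least a fixed amount. Any weak cluster point of the $x_a$ would also distinguish the states. But it lies in the intersection of the algebras, which is $B(\mathcal H_R)$, and there the states agree.

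We now use standard properties of the relative modular operator $D_a$ of these two states [27]. We have
$$
\Sigma[a]=-\langle\Psi|\log D_a|\Psi\rangle=\int_0^\infty ds\,\Big[\langle\Psi|(D_a+s)^{-1}|\Psi\rangle-\frac1{1+s}\Big]. \tag{B.1}
$$
The integrand is nonnegative by Jensen's inequality, since $\langle D_a\rangle\le1$. It is nonincreasing in $a$, by monotonicity of the resolvent under restriction to a subalgebra. The Powers-Størmer inequality gives
$$
\big\|(D_a^{1/2}-1)\Psi\big\|^2\le\|\psi_a-\varphi_a\|\to0 .
$$
So the spectral measure of $D_a$ in $\Psi$ concentrates at $1$, and the integrand tends to zero for each $s>0$. It is dominated by its value at $a=0$, whose integral is $\Sigma<\infty$. Dominated convergence gives $\Sigma[a]\to0$.

## References

[1] N. Engelhardt and A. C. Wall, *Quantum extremal surfaces*, arXiv:1408.3203.

[2] A. R. Brown, H. Gharibyan, G. Penington and L. Susskind, *The Python's Lunch*, arXiv:1912.00228.

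[3] N. Engelhardt, G. Penington and A. Shahbazi-Moghaddam, *Finding pythons in unexpected places*, arXiv:2105.09316.

[4] C. Waddell and M. Xu, *Black holes as black boxes: a query lower bound on python's lunch decoding*, arXiv:2611.21723.

[5] E. Cochran and A. Mantri, *Black hole radiation decoding in the Haar random oracle model*, arXiv:2610.07124.

[6] A. C. Wall, *A proof of the generalized second law for rapidly changing fields and arbitrary horizon slices*, arXiv:1105.3445.

[7] F. Ceyhan and T. Faulkner, *Recovering the QNEC from the ANEC*, arXiv:1812.04683.

[8] L. Andersson, M. Mars and W. Simon, *Stability of marginally outer trapped surfaces and existence of marginally outer trapped tubes*, arXiv:0704.2889.

[9] N. Engelhardt and A. C. Wall, *Coarse graining holographic black holes*, arXiv:1806.01281.

[10] R. Bousso, V. Chandrasekaran and A. Shahbazi-Moghaddam, *From black hole entropy to energy-minimizing states in QFT*, arXiv:1906.05299.

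[11] X. Dong and A. Lewkowycz, *Entropy, extremality, Euclidean variations, and the equations of motion*, arXiv:1705.08453.

[12] N. Engelhardt and S. Fischetti, *Surface theory: the classical, the quantum, and the holographic*, arXiv:1904.08423.

[13] A. Levine, A. Shahbazi-Moghaddam and R. M. Soni, *Seeing the entanglement wedge*, arXiv:2009.11305.

[14] G. Arora, M. Headrick, A. Lawrence, M. Sasieta and C. Wolfe, *Geometric surprises in the Python's lunch conjecture*, arXiv:2401.06678.

[15] H. Casini, E. Testé and G. Torroba, *Modular Hamiltonians on the null plane and the Markov property of the vacuum state*, arXiv:1703.10656.

[16] K. Papadodimas and S. Raju, *State-dependent bulk-boundary maps and black hole complementarity*, arXiv:1310.6335.

[17] T. Faulkner, *Proof of the QNEC, without assumptions and under a weight*, arXiv:2611.11920.

[18] T. Dray and G. 't Hooft, *The gravitational shock wave of a massless particle*, Nucl. Phys. B 253 (1985) 173.

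[19] H. Amann, *Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces*, SIAM Rev. 18 (1976) 620.

[20] T. Odake, S. Yoshida and M. Murao, *Analytical lower bound on query complexity for transformations of unknown unitary operations*, arXiv:2405.07625.

[21] B. Yoshida and A. Kitaev, *Efficient decoding for the Hayden-Preskill protocol*, arXiv:1710.03363.

[22] T. Utsumi, Y. Nakata, Q. Wang and R. Takagi, *Quantum algorithms for Uhlmann transformation*, arXiv:2509.03619.

[23] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, *Quantum singular value transformation and beyond*, arXiv:1806.01838.

[24] N. Engelhardt, G. Penington and A. Shahbazi-Moghaddam, *Twice upon a time: timelike-separated quantum extremal surfaces*, arXiv:2308.16226.

[25] L. Bozanic, K. Higginbotham, A. May and C. Waddell, *A magic-based black hole decoder*, arXiv:2612.16042.

[26] S. W. Hawking and H. S. Reall, *Charged and rotating AdS black holes and their CFT duals*, arXiv:hep-th/9908109.

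[27] M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer (1993).
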